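\documentclass[12pt]{iopart}
\usepackage{iopams}

\newcommand{\B}{\mathrm{B}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Gav}{\overline{G}{}}

\begin{document}

\title{Duality and ordering of random trap and barrier models in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a chain, particles hopping among random traps and across random barriers
have identical disorder-averaged diffusion fronts. We extend the underlying
duality to lattices of any dimension $d$, for bounded rates with arbitrary
translationally invariant correlations. After Fourier and Laplace
transformation, the trap front exceeds the barrier front by an explicit sum of
squares, which measures circulating currents and vanishes for $d=1$. We also
prove that at every time the barrier model has the smaller return probability
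and the larger mean square displacement. For $d\geq2$ the two fronts coincide
only if each sample is homogeneous. If the barriers are independent, no other
distribution of trap rates can restore the equality.
\end{abstract}

\section{Introduction}

Which slows a particle down more, a set of deep traps or a set of high barriers
with the same activation energies? These are the two simplest kinds of quenched
disorder in hopping transport, and both have long served as models of
disordered conductors and glasses~\cite{Alex81,HausKehr,BouGeo90}.

In one dimension the answer is a tie. The two master operators have the same
spectrum~\cite{Dyson53,DenErn84}, and Jack and Sollich~\cite{JS08} showed that
the disorder-averaged diffusion fronts agree at all distances and times.
Sch\"utz and Mussawisade~\cite{SchMus98} had earlier found this equality up to
an additive function of time. It has since been extended to general energy
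landscapes~\cite{JS09} and to driven chains~\cite{SJ10}, and it belongs to the
family of Siegmund dualities~\cite{Siegmund,GueTou24}. These trap-barrier
results all concern nearest-neighbour motion on a line.

In higher dimensions the tie is broken. For independent bounded rates with
enough weight near zero, the trap model is subdiffusive~\cite{BenCer07} while
the barrier model is diffusive~\cite{BisPre07,Mathieu08}. When both are
diffusive, the diffusion constant of the trap model is the harmonic mean of the
rates~\cite{HausKehr}, which is also Wiener's lower bound~\cite{Wiener} for the
barrier model. These statements concern the limit of long times. At finite
times, averaged return probabilities can be compared between two barrier models
whose rates are ordered~\cite{FonMat06,Lyons17}, but we know of no comparison
between traps and barriers.

In this article, we show that the equality of~\cite{JS08} is the
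one-dimensional case of an inequality that holds in every dimension and on all
scales of length and time. It comes from an exact representation of the barrier
master operator as an average of $d$ trap operators. Our tools are standard. We
use lattice Riesz transforms, which also appear in work on averaged Green's
functions~\cite{Bourgain18}, operator forms of Jensen's
inequality~\cite{HanPed03}, and the environment seen from the
particle~\cite{DFGW89}.

The models are introduced in Section~\ref{sec:model}. In Section~\ref{sec:dual}
we derive the duality at fixed disorder, and from it our main result
(\ref{equ:main}) for the averaged fronts. Section~\ref{sec:time} turns to real
time, where the heights and widths of the fronts obey (\ref{equ:return}) and
(\ref{equ:msd}). In Section~\ref{sec:eff} we show that independent barriers
cannot be replaced exactly by effective traps when $d\geq2$.
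Section~\ref{sec:conc} contains our conclusions.

\section{Models}
\label{sec:model}

We work on $\mathbb{Z}^d$, with unit vectors $e_1,\dots,e_d$. We define shifts
by $(S_if)(x)=f(x+e_i)$, and write
\begin{equation}
\nabla_i=S_i-1,\qquad A=\sum_{i=1}^d\nabla_i^\dagger\nabla_i ,
\end{equation}
so that $-A$ is the lattice Laplacian. In the trap model, a particle at $x$
hops to each neighbouring site with rate $W(x)$. Treating $W$ as a
multiplication operator, the master equation is
\begin{equation}
(\dd/\dd t)\,p^\T=-AWp^\T .
\label{equ:trap}
\end{equation}
In the barrier model, the bond between $x$ and $x+e_i$ is crossed in either
direction with rate $W_i(x)$, and
\begin{equation}
(\dd/\dd t)\,p^\B=-Lp^\B,\qquad L=\sum_{i=1}^d\nabla_i^\dagger W_i\nabla_i .
\label{equ:barrier}
\end{equation}

We take the rates to be bounded, and choose the unit of time so that they lie
in $[0,1]$. We assume that the joint distribution of the fields
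$W_1,\dots,W_d$ is translationally invariant, and that \emph{each field $W_i$
has the same distribution as the field $W$}. Correlations in space and between
directions are otherwise arbitrary, and ergodicity is not required. One example
is $W_1=\dots=W_d=W$. Another is the usual case of independent and identically
distributed (i.i.d.) rates, drawn from one distribution for both sites and
bonds. In that case we denote the mean rate by $m$ and assume a variance
$\sigma^2>0$.

Let $G_{x\leftarrow y}(t)$ be the probability of moving from $y$ to $x$ in time
$t$. With an overbar for the disorder average, the averaged diffusion front is
$\Gav_x(t)=\overline{G_{x\leftarrow0}(t)}$. Its transforms are
\begin{equation}
F(k,t)=\sum_x\ee^{\ii k\cdot x}\,\Gav_x(t),\qquad
g(k,s)=\int_0^\infty\ee^{-st}F(k,t)\,\dd t ,
\end{equation}
where $k\in(-\pi,\pi]^d$ and $s>0$. Since the rates are bounded, the front
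decays faster than any exponential in $|x|$ at fixed $t$. The result
of~\cite{JS08} is that $\Gav^\B_x(t)=\Gav^\T_x(t)$ for $d=1$.

\section{Duality}
\label{sec:dual}

We begin at fixed disorder. The current along direction $i$ in the barrier
model is $-W_i\nabla_ip^\B$. Up to a sign, its circulation around a plaquette
in the $(i,j)$ plane is $C_{ij}p^\B$, where
\begin{equation}
C_{ij}=\nabla_iW_j\nabla_j-\nabla_jW_i\nabla_i=-C_{ji}.
\end{equation}
Since the shifts commute, we have
\begin{equation}
\nabla_iL=AW_i\nabla_i+\sum_j\nabla_j^\dagger C_{ij}.
\label{equ:local}
\end{equation}
Thus $\nabla_ip^\B$ obeys the master equation of the trap model with rates
$W_i$, with a source term due to circulating currents. A chain has no
plaquettes, so there (\ref{equ:local}) gives
$\nabla_1\ee^{-tL}=\ee^{-tAW_1}\nabla_1$. This is the local duality relation
of~\cite{JS08,SchMus98}.

The source term has no definite sign, but we can show that its effect does. To
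this end we symmetrise the trap operators, defining
\begin{equation}
H_i=A^{1/2}W_iA^{1/2}.
\end{equation}
We also introduce the Riesz transforms $R_i=r_i(S_1,\dots,S_d)$, where
\begin{equation}
r_i(z)=\frac{z_i-1}{(\sum_j|z_j-1|^2)^{1/2}},\qquad r_i(1,\dots,1)=d^{-1/2}.
\end{equation}
These are bounded functions of commuting unitary operators. They commute with
each other, with each other's adjoints and with $A$, and they satisfy
$\nabla_i=A^{1/2}R_i$. Substituting in (\ref{equ:barrier}), we obtain
\begin{equation}
L=\sum_iR_i^\dagger H_iR_i,\qquad
\sum_iR_i^\dagger R_i=\sum_iR_iR_i^\dagger=1 .
\label{equ:dual}
\end{equation}
This is the form that trap-barrier duality takes in $d$ dimensions: the barrier
operator is an average of trap operators, with operator-valued weights that do
not depend on the disorder. For $d=1$ it is a unitary equivalence.

To convert (\ref{equ:dual}) into a relation between propagators, note that
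$R_i\nabla_j^\dagger=R_j^\dagger\nabla_i$ and
$A^{1/2}=\sum_jR_j^\dagger\nabla_j$. Hence
\begin{equation}
K_i\equiv R_iL-H_iR_i=\sum_jR_j^\dagger C_{ij},\qquad
\sum_iR_i^\dagger K_i=0,
\label{equ:K}
\end{equation}
where the second relation follows from the antisymmetry of $C_{ij}$. For the
resolvents $\Gamma=(s+L)^{-1}$ and $\Gamma_i=(s+H_i)^{-1}$, the definition of
$K_i$ gives
\begin{equation}
\Gamma_iR_i=R_i\Gamma+\Gamma_iK_i\Gamma .
\label{equ:inter}
\end{equation}
We multiply on the left by $R_i^\dagger$ and sum over $i$. In the last term we
substitute the adjoint of (\ref{equ:inter}), namely
$R_i^\dagger\Gamma_i=\Gamma R_i^\dagger+\Gamma K_i^\dagger\Gamma_i$. The part
linear in $K_i$ cancels by (\ref{equ:K}), leaving
\begin{equation}
\sum_iR_i^\dagger\Gamma_iR_i-\Gamma
=\sum_i(K_i\Gamma)^\dagger\,\Gamma_i\,(K_i\Gamma).
\label{equ:resolvent}
\end{equation}
This holds for every realisation of the rates, and its right-hand side is a
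non-negative operator.

We now average over the disorder. Let $\omega$ denote a realisation of the
rates, and $\theta_x\omega$ the same realisation viewed from site $x$. Consider
lattice functions of the form $\ee^{\ii k\cdot x}f(\theta_x\omega)$. The shifts
and the rates preserve this form, and act on $f$ as
\begin{equation}
(S_if)(\omega)=\ee^{\ii k_i}f(\theta_{e_i}\omega),\qquad
(W_if)(\omega)=W_i(0)f(\omega).
\label{equ:fibre}
\end{equation}
With the inner product $\langle f,f'\rangle=\overline{f^*f'}$, translational
invariance makes these $S_i$ commuting unitary operators. No other property of
the shifts was used above, so (\ref{equ:dual})--(\ref{equ:resolvent}) hold on
this space for each $k$.

The constant function $1$ is an eigenvector of all the $S_i$. In particular,
\begin{equation}
A1=a(k)\,1,\qquad a(k)=\sum_i(2-2\cos k_i),
\end{equation}
and $R_i1=r_i1$ for numbers $r_i$ with $\sum_i|r_i|^2=1$. Observables evolve
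under the transposes of the master operators, which are $L$ and $WA$. Applying
this to the observable $\ee^{\ii k\cdot x}$, we find
\begin{equation}
F^\B=\langle1,\ee^{-tL}1\rangle,\qquad
F^\T=\langle1,\ee^{-tW_iA}1\rangle=\langle1,\ee^{-tH_i}1\rangle .
\label{equ:F}
\end{equation}
Any $i$ may be used here, because $W_i$ is distributed as $W$. The last
equality follows for $k\neq0$ from
$A^{1/2}\ee^{-tW_iA}=\ee^{-tH_i}A^{1/2}$, and for $k=0$ both sides are unity.
Both transforms are therefore real and positive.

Taking the expectation value of (\ref{equ:resolvent}) in the state $1$, and
writing $u=\Gamma1$, we arrive at our main result:
\begin{equation}
g^\T(k,s)-g^\B(k,s)
=\sum_i\Big\|\,\Gamma_i^{1/2}\sum_jR_j^\dagger C_{ij}u\,\Big\|^2\geq0
\label{equ:main}
\end{equation}
for every $d$, every $k$ and every $s>0$. For $d=1$ the right-hand side
vanishes identically, and we recover the equality of the averaged fronts.

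To interpret (\ref{equ:main}) in real space, multiply it by
$|\sum_{x\in\Lambda}\ee^{\ii k\cdot x}|^2$ and integrate over $k$, where
$\Lambda$ is any finite set of sites. Suppose that a particle starts uniformly
in $\Lambda$ and is observed at an exponentially distributed time of mean
$1/s$. On average, it is then at least as likely to be found in $\Lambda$ among
traps as among barriers, whatever the size and shape of the region.

For i.i.d.\ rates and $d\geq2$, the inequality is strict at every $k\neq0$ and
$s>0$. Indeed, equality requires $K_iu=0$ for all $i$. Then (\ref{equ:inter})
gives $\nabla_iu=r_iA^{1/2}\Gamma_i1$, which depends only on the field $W_i$.
So $\nabla_1\nabla_2u$ is a function of $W_1$ alone and also of $W_2$ alone,
and by independence it is constant. Translations of i.i.d.\ rates are mixing,
so they have no non-constant eigenfunctions, and each $\nabla_j$ is one-to-one
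on functions of zero mean. Hence $u$ is constant, and since $(s+L)u=1$, so is
$L1$. But
\begin{equation}
L1=\sum_i(\ee^{\ii k_i}-1)\,[\ee^{-\ii k_i}W_i(-e_i)-W_i(0)]
\end{equation}
has variance $2\sigma^2a(k)>0$, which is a contradiction.

For correlated rates, on the other hand, individual modes can saturate
(\ref{equ:main}) in any dimension. If all rates depend only on $x_1$, then that
coordinate follows the one-dimensional dynamics, and equality holds for all $k$
along the first axis.

\section{Ordering in real time}
\label{sec:time}

An inequality between Laplace transforms need not survive their inversion. We
now show that the ordering does hold at each time for the height of the front
at the origin and for its width. We then consider individual Fourier modes.

\subsection{Return probability}

Consider first a finite periodic lattice, on which (\ref{equ:dual}) is a matrix
identity and all spectra lie in $[0,4d]$. Let $\psi$ be a normalised
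eigenvector of $L$, with eigenvalue $\lambda$. Add together the spectral
measures of the operators $H_i$ in the vectors $R_i\psi$. By (\ref{equ:dual}),
the result is a probability measure with mean $\lambda$. For a continuous
convex function $f$ on $[0,4d]$, Jensen's inequality then gives
$f(\lambda)\leq\sum_i\langle R_i\psi,f(H_i)R_i\psi\rangle$. Summing over an
eigenbasis, as in the usual proof of the trace inequality~\cite{HanPed03},
we have
\begin{equation}
\mathrm{tr}\,f(L)\leq\sum_i\mathrm{tr}\,[R_iR_i^\dagger f(H_i)] .
\label{equ:trace}
\end{equation}

The eigenvalues of $H_i$ are those of $AW_i$. If $W_1=\dots=W_d=W$, the
right-hand side is simply $\mathrm{tr}\,f(H_1)$, so the spectrum of the trap
model majorises that of the barrier model in every sample. For positive rates
each model has exactly one zero eigenvalue, and it follows that the longest
relaxation time among traps is at least that among barriers.

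In general we restrict the random fields to a cube, impose periodic boundaries
and average (\ref{equ:trace}). The matrix $\overline{f(H_i)}$ does not depend
on $i$, so the right-hand side becomes $\overline{\mathrm{tr}\,f(H_1)}$.
Diagonal elements of $L^n$ and $(AW)^n$ involve only rates within distance $n$.
As the cube grows, the averaged eigenvalue distributions therefore converge in
all moments, and hence weakly. Their limits are the densities of states
$\rho^\B$ and $\rho^\T$, whose moments are $\overline{(L^n)_{00}}$ and
$\overline{[(AW)^n]_{00}}$. We conclude that
\begin{equation}
\int f\,\dd\rho^\B\leq\int f\,\dd\rho^\T
\qquad\mbox{for all continuous convex $f$.}
\label{equ:convex}
\end{equation}

The second moments tell us when this inequality is strict. Let $Y_b$ be the
rates on the $2d$ bonds that meet at the origin. Then
\begin{eqnarray}
(L^2)_{00}=\Big(\sum_bY_b\Big)^2+\sum_bY_b^2,\nonumber\\
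{}[(AW)^2]_{00}=4d^2W(0)^2+W(0)\sum_{|y|=1}W(y).
\end{eqnarray}
Since $\overline{W(0)W(\pm e_i)}=\overline{W_i(0)W_i(-e_i)}$, the products of
collinear bonds cancel in the averaged difference. The $2d(d-1)$ unordered
pairs of perpendicular bonds remain, giving
\begin{equation}
\int\lambda^2\,\dd\rho^\T-\int\lambda^2\,\dd\rho^\B
=\sum_{b\perp b'}\overline{(Y_b-Y_{b'})^2}\equiv\Delta .
\end{equation}
For i.i.d.\ rates, $\Delta=4d(d-1)\sigma^2$.

Now $\Gav_0(t)=\int\ee^{-\lambda t}\dd\rho$ in each model. The functions
$\ee^{-\lambda t}-\frac12t^2\ee^{-4dt}\lambda^2$ and
$\frac12t^2\lambda^2-\ee^{-\lambda t}$ are both convex on $[0,4d]$, so
(\ref{equ:convex}) yields
\begin{equation}
\frac{\Delta}{2}\,t^2\ee^{-4dt}\leq\Gav^\T_0(t)-\Gav^\B_0(t)
\leq\frac{\Delta}{2}\,t^2\qquad\mbox{for all $t\geq0$.}
\label{equ:return}
\end{equation}
For $d\geq2$, $\Delta$ vanishes only if, with probability one, all bonds in a
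sample have the same rate. In that case the two fronts are trivially equal.
Thus the equality of~\cite{JS08} holds \emph{if and only if} $d=1$ or each
sample is homogeneous. In all other cases it fails at every positive time.

The ordering extends to the participation ratio
$I(t)=\sum_x\overline{G_{x\leftarrow0}(t)^2}$, which is not a property of the
averaged front alone. The barrier propagator is symmetric, so
$I^\B(t)=\Gav^\B_0(2t)$. For traps, the Cauchy--Schwarz inequality and
translational invariance give
$\Gav^\T_0(2t)=\sum_x\overline{G_{0\leftarrow x}(t)G_{x\leftarrow0}(t)}
\leq I^\T(t)$. Hence $I^\B(t)\leq I^\T(t)$ at all times.

\subsection{Mean square displacement}

Let $X(t)=\sum_x|x|^2\,\Gav_x(t)$, and define the frequency-dependent diffusion
coefficient
\begin{equation}
D(s)=\frac{s^2}{2d}\int_0^\infty\ee^{-st}X(t)\,\dd t .
\end{equation}
The small-$k$ limit of (\ref{equ:main}) gives $D^\B(s)\geq D^\T(s)$. To reach
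real time we will need a stronger bound.

We write $L=Q^\dagger Q$, where $Q$ maps a function $f$ to the $d$-component
function with entries $W_i^{1/2}\nabla_if$. Let $\phi(y)=(1-\ee^{-y})/y$, with
$\phi(0)=1$. Comparing power series, we have
$1-\ee^{-tL}=tQ^\dagger\phi(tQQ^\dagger)Q$. Similarly, with
$N_i=W_i^{1/2}AW_i^{1/2}$, we have
$1-\ee^{-tH_i}=tA^{1/2}W_i^{1/2}\phi(tN_i)W_i^{1/2}A^{1/2}$. We insert these
expressions in (\ref{equ:F}), take $k=\kappa e_i$, divide by $\kappa^2/2$ and
let $\kappa\to0$. The operators $QQ^\dagger$ and $N_i$ are norm continuous in
$k$, so summing over directions gives
\begin{equation}
X^\B=2t\sum_i\langle v_i,\phi(tM)v_i\rangle,\qquad
X^\T=2dt\,\langle w_1,\phi(tN_1)w_1\rangle .
\label{equ:X}
\end{equation}
Here $M=QQ^\dagger$ and $w_i=W_i(0)^{1/2}$, while $v_i$ has entry $w_i$ in
position $i$ and zeros elsewhere. For the rest of this subsection, all
operators are evaluated at $k=0$. Laplace transformation then yields
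\begin{eqnarray}
D^\B(s)=\frac1d\sum_i\langle v_i,(1+M/s)^{-1}v_i\rangle,\nonumber\\
D^\T(s)=\langle w_1,(1+N_1/s)^{-1}w_1\rangle .
\label{equ:D}
\end{eqnarray}

For a strictly positive operator $P$ on real functions, completing the square
shows that
$\langle v,P^{-1}v\rangle\geq2\langle\xi,v\rangle-\langle\xi,P\xi\rangle$ for
any trial vector $\xi$. In the $i$th term of $D^\B(s)$, we choose the trial
vector whose only non-zero entry is in position $i$ and equals
\begin{equation}
\xi_i=[1+N_i/(sd)]^{-1}w_i .
\end{equation}
That term is then at least
\begin{equation}
2\langle\xi_i,w_i\rangle-\|\xi_i\|^2
-s^{-1}\|\nabla_i^\dagger W_i^{1/2}\xi_i\|^2 .
\end{equation}
This expression involves only the field $W_i$. We may therefore replace that
field by $W_1$, keeping the direction of the gradient unchanged. Averaging over
$i$ assembles the gradients into the operator $A/d$, so that
$D^\B(s)\geq2\langle\xi_1,w_1\rangle-\langle\xi_1,[1+N_1/(sd)]\xi_1\rangle$.
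By (\ref{equ:D}), this says that
\begin{equation}
D^\B(s)\geq D^\T(sd)\qquad\mbox{for all $s>0$.}
\label{equ:wiener}
\end{equation}

Since $D^\T$ is non-decreasing, this strengthens the bound obtained from
(\ref{equ:main}). It also contains Wiener's bound: if $\overline{W^{-1}}$ is
finite, a trial function proportional to $1/w_1$ shows that
$D^\T(s)\geq1/\overline{W^{-1}}$. Unlike that bound, (\ref{equ:wiener}) remains
informative when $\overline{W^{-1}}$ diverges.

The factor $d$ is optimal. To see this, let $W=1$ on a uniformly translated
copy of $(3\mathbb{Z})^d$ and $W=0$ elsewhere, and take $W_i(x)=W(x-e_i)$. No
two open bonds then touch. With $c=3^{-d}$ we find $X^\B=cd(1-\ee^{-2t})$ and
$X^\T=c(1-\ee^{-2dt})$. Hence $D^\B(s)=cs/(s+2)$ and $D^\T(s)=cs/(s+2d)$, and
(\ref{equ:wiener}) is an equality for all $s$.

This factor is what allows us to return to real time. For $y\geq0$ we have
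\begin{equation}
\phi(2y)\leq\frac{1}{1+y}\leq\phi(y),
\label{equ:phi}
\end{equation}
these being rearrangements of $\tanh y\leq y$ and $1+y\leq\ee^y$. We apply the
second inequality to the operator $tM$ and the first to $tN_1/d$. Combining
(\ref{equ:X}), (\ref{equ:D}) and (\ref{equ:wiener}), we obtain
\begin{equation}
\frac{X^\B(t)}{2dt}\geq D^\B(1/t)\geq D^\T(d/t)
\geq\langle w_1,\phi(2tN_1/d)w_1\rangle .
\end{equation}
Since $\phi$ is decreasing, it follows that for $d\geq2$
\begin{equation}
X^\B(t)\geq\frac d2\,X^\T(2t/d)\geq X^\T(t)\qquad\mbox{for all $t\geq0$.}
\label{equ:msd}
\end{equation}
For $d=1$ the two displacements are equal. Thus, in any dimension and at any
time, the barrier front is at least as wide as the trap front.

The first inequality in (\ref{equ:phi}) is strict for $y>0$. For $d\geq2$,
equality of $X^\B$ and $X^\T$ at any positive time therefore requires
$\langle w_1,N_1w_1\rangle=\sum_j\overline{[W(e_j)-W(0)]^2}=0$, so that $W$ is
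uniform in space.

\subsection{Fourier modes}

For a single mode, the ordering holds in real time up to a universal factor. We
use the bounds
\begin{equation}
\frac{y}{1+y}\leq1-\ee^{-y}\leq\frac43\,\frac{y}{1+y},\qquad y\geq0 .
\label{equ:elem}
\end{equation}
The upper one states that $(1+y)\ee^{-y}-1+y/3\geq0$. This function vanishes at
$y=0$ and grows at infinity, and at any stationary point it equals
$(y-1)^2/(3y)$, so it is indeed non-negative. By (\ref{equ:F}) and
(\ref{equ:elem}), $1-F(k,t)$ lies between $1-g(k,1/t)/t$ and $4/3$ times this
quantity, in either model. Then (\ref{equ:main}) gives
\begin{equation}
1-F^\T(k,t)\leq\frac43\,[1-F^\B(k,t)]\qquad\mbox{for all $k$ and $t$.}
\label{equ:modes}
\end{equation}

We do not claim that $4/3$ is the best constant, but it cannot be replaced by
unity under our assumptions. For a counterexample, take $d=2$. Let $\eta(n)$
and $\eta'(n)$ be independent copies of the sequence $[3+\epsilon(-1)^n]/4$,
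where $\epsilon=\pm1$ with equal probability. We choose $(W_1,W_2)$ to be
either $(\eta(x_1),\eta'(x_2))$ or $(\eta'(x_2),\eta(x_1))$, again with equal
probability, and set $k=(\kappa,\kappa)$ with $\cos\kappa=-3/4$.

In the trap model, the rates in either case are at least $1/2$ and are uniform
along one axis. On functions of these rates we thus have
$H_1\geq A/2\geq1-\cos\kappa$, so $F^\T\leq\ee^{-7t/4}$.

In the barrier model, both cases contribute positively, by (\ref{equ:F}). In
the first, the two coordinates move independently, so
$F^\B\geq\frac12F_1(\kappa,t)^2$, where $F_1$ refers to the chain with rates
$\eta$. For that chain, $L$ is a $2\times2$ matrix in the basis
$\{1,\epsilon\}$. Its off-diagonal entries have modulus
$\frac12|\sin\kappa|\neq0$, so both eigenvectors overlap with $1$. Its lower
eigenvalue is at most the diagonal entry $\frac32(1+\cos\kappa)=3/8$. Hence
$F^\B$ is at least a positive constant times $\ee^{-3t/4}$, and exceeds $F^\T$
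at long times. The Laplace transform in (\ref{equ:main}) is therefore
essential.

\section{Effective traps}
\label{sec:eff}

So far we have compared models with the same distribution of rates. One might
hope to restore the equality of the fronts by choosing different, effective,
rates for the traps. We now show that this is impossible for i.i.d.\ barriers
in $d\geq2$, however weak the disorder.

Consider the function $h(x)=\prod_iz_i^{x_i}$, with $z_1=-1$,
$z_2=3+2\sqrt2$, and $z_i=1$ for $i>2$. Since $\sum_i(2-z_i-z_i^{-1})=0$, we
have $Ah=0$. Then $WAh=0$, so every trap model with bounded rates satisfies
\begin{equation}
\sum_xh(x)\,G^\T_{x\leftarrow0}(t)=1 .
\label{equ:sumrule}
\end{equation}
For the barrier model, the average of the same sum is the convergent series
$\sum_nc_n(-t)^n/n!$, where $c_n=\overline{(L^nh)(0)}$. We calculate $c_n$ for
$1\leq n\leq6$.

For a bond $b$ oriented from $x$ to $y$, let $\beta_b=\delta_y-\delta_x$, and
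write its rate as $m+\nu_b$. Then $A=\sum_b\beta_b\beta_b^\dagger$ and
$L=mA+V$, with $V=\sum_b\nu_b\beta_b\beta_b^\dagger$. We expand $L^n$ into
products of $A$ and $V$. Each averaged product is translationally invariant and
of finite range, so it has $h$ as an eigenfunction. Products that begin or end
with $A$ therefore contribute nothing. Defining
$\gamma_j(b,b')=\beta_b\cdot A^j\beta_{b'}$, the product
$VA^{j_1}V\cdots A^{j_{p-1}}V$ contributes
\begin{equation}
m^{n-p}\sum_{b_1,\dots,b_p}\overline{\nu_{b_1}\cdots\nu_{b_p}}\,
(\beta_{b_1}\cdot h^{-1})(\beta_{b_p}\cdot h)
\prod_{l=1}^{p-1}\gamma_{j_l}(b_l,b_{l+1}).
\label{equ:word}
\end{equation}
Here $n=p+\sum_lj_l$ and $h^{-1}(x)=1/h(x)$. Sequences related by a common
translation are counted once, the sum over translations having produced the
factor $\beta_{b_1}\cdot h^{-1}$. The summand does not depend on how the bonds
are oriented. By independence, each bond that appears must do so at least
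twice, so there are at most three distinct bonds.

We group the terms according to which of the $b_l$ coincide. For each such
pattern, we sum over any bonds other than $b=b_1$ and $b'=b_p$. This leaves a
kernel $J(b,b')$ multiplying $(\beta_b\cdot h^{-1})(\beta_{b'}\cdot h)$. Two
kinds of kernel contribute zero. A multiple of $\delta_{bb'}$ does so because
it produces the factor $\sum_i(2-z_i-z_i^{-1})$. A multiple of $\gamma_j$ does
so because
\begin{equation}
\sum_{b'}\gamma_j(b,b')\,(\beta_{b'}\cdot h)=\beta_b\cdot A^{j+1}h=0 .
\end{equation}
Since $\gamma_j(b,b)$ is independent of $b$, the restriction of $\gamma_j$ to
$b\neq b'$ also contributes zero. By lattice symmetry, all patterns with
$b_1=b_p$ give kernels of the first kind, so we now take $b\neq b'$.

In this case $\gamma_0(b,b')$ vanishes unless the bonds share a site. If they
do, and we orient both away from that site, then the matrix elements of $A$ and
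$A^2$ give
\begin{equation}
\gamma_0=1,\qquad\gamma_1=2d+2,\qquad\gamma_2=4d^2+10d+2-\chi ,
\label{equ:gammas}
\end{equation}
where $\chi=1$ for collinear bonds and $\chi=0$ for perpendicular ones. The
term $\chi$ arises because the far ends of the bonds have one common neighbour
in the first case and two in the second.

Suppose first that a third bond $b''$ appears. Then $n=p=6$, every factor in
the product is a $\gamma_0$, and the three bonds must form a connected set. If
$b$ and $b'$ touch, there are $2d-2$ choices of $b''$ at their common site and
$2d-1$ at each far end. The lattice has no triangles, so these choices are
distinct, and their weights do not depend on the angle between $b$ and $b'$. On
such pairs $J$ is thus a multiple of $\gamma_0$. If $b$ and $b'$ do not touch,
then $b''$ must join them, and the factors $\gamma_0(b,b'')=\pm1$ and
$\gamma_0(b'',b')=\pm1$ each occur an odd number of times. On such pairs $J$ is
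a multiple of $\sum_{b''}\gamma_0(b,b'')\gamma_0(b'',b')=\gamma_1(b,b')$. By
(\ref{equ:gammas}), the whole kernel is then a linear combination of $\gamma_0$
and $\gamma_1$, and contributes zero.

Suppose next that only $b$ and $b'$ appear. The sequence switches between them
an odd number of times. Up to a constant, $J$ is therefore a single $\gamma_j$,
or one of $\gamma_0^3$, $\gamma_0^5$, $\gamma_0^2\gamma_1$,
$\gamma_0\gamma_1^2$ and $\gamma_0^2\gamma_2$. By (\ref{equ:gammas}), all these
products are multiples of $\gamma_0$, apart from the term $-\chi\gamma_0$ in
the last one. That product occurs only for $n=6$ and the sequence
$(b,b',b,b')$, with three possible positions for $A^2$. Hence
$c_1=\dots=c_5=0$. Summing over the ordered pairs of collinear bonds that meet
at the origin, we obtain
\begin{equation}
c_6=-3m^2\sigma^4\sum_i\left[(z_i-1)^2+(z_i^{-1}-1)^2\right]
=-96\,m^2\sigma^4 .
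\end{equation}
It follows that
\begin{equation}
\sum_xh(x)\,\Gav^\B_x(t)=1-\frac{2}{15}\,m^2\sigma^4\,t^6+O(t^7),
\label{equ:nogo}
\end{equation}
which is incompatible with (\ref{equ:sumrule}). For $d\geq2$, the averaged
front of an i.i.d.\ barrier model is thus not the averaged front of any trap
model with bounded rates, whatever their distribution and correlations.

\section{Conclusions}
\label{sec:conc}

We have shown that trap-barrier duality extends to all dimensions, in the form
(\ref{equ:dual}). The equality of the averaged fronts on a chain becomes the
identity (\ref{equ:main}), which orders them at every wavevector and Laplace
frequency. The equality of the spectra becomes the convex ordering
(\ref{equ:convex}). At every time, traps give the larger return probability
(\ref{equ:return}) and the smaller mean square displacement (\ref{equ:msd}).
None of these inequalities requires independent rates, weak disorder or a
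separation of time scales.

The physical picture is that a particle can go around a high barrier, whereas
it cannot avoid falling into a deep trap. Such detours produce circulating
currents, and (\ref{equ:main}) expresses the whole difference between the
averaged fronts in terms of that circulation. For independent barriers,
(\ref{equ:nogo}) shows that the difference cannot be absorbed into a
redefinition of the trap rates.

Some questions remain. Our counterexample to $F^\B(k,t)\leq F^\T(k,t)$ uses
long-ranged correlations, and we have not determined whether this inequality
holds for i.i.d.\ rates. We have also treated only pure traps and pure
barriers, without a driving force. It would be interesting to know what becomes
of the dualities for mixed landscapes~\cite{JS09} and driven
systems~\cite{SJ10} in higher dimensions.

\end{document}
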